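# Stable ranges and the homology of matching complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the integral homology of the matching complex of the complete graph in a linear range of degrees above its connectivity bound. In this range every group is an elementary abelian 3-group whose rank is given by an explicit polynomial. In particular, we compute the bottom nonvanishing homology for all large numbers of vertices. The range comes from bounding the local degree of an FI-module, and the polynomials come from the representation theory of $\mathrm{SL}_2$ in characteristic 3.

## 1 Introduction

The **matching complex** $M_n$ is the simplicial complex whose faces are the sets of pairwise disjoint edges in the complete graph on $n$ vertices. It occurs in the study of subgroup posets [Bou] and of syzygies of the quadratic Veronese embedding [RR]; see [Wac] for a survey. Bouc [Bou] computed its rational homology, which misses the 3-torsion found near the connectivity bound. This paper has three results about that torsion.

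1. We compute $\widetilde H_d(M_n;\mathbb Z)$ in a linear range in **Theorem A**. This gives the ranks of the bottom groups in **Corollary B**.
2. We organize these groups into FI-modules and bound their local and stable degrees in **Theorem C**.
3. We describe the symmetric group action on the mod 3 homology in **Theorem D**.

**Notation.** For a finite set $\Omega$, let $K(\Omega)$ be the augmented integral chain complex of the matching complex on $\Omega$, graded by the number of edges. We abbreviate $K(\{1,\dots,n\})$ to $K(n)$, so that
$$H_j(K(n))=\widetilde H_{j-1}(M_n).$$
The **weight** of a chain of degree $j$ on $n$ points is $3j-n$. Disjoint union defines an associative, graded-commutative product $K(\Omega)\otimes K(\Omega')\to K(\Omega\sqcup\Omega')$, under which weights add. We write $\Bbbk$ for an algebraic closure of $\mathbb F_3$.

### 1.1 Homology above the connectivity bound

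The homology of $M_n$ vanishes in weights below $-1$ [BLVZ, Bou]. For $a\ge0$ define
$$\phi_a(n):=\sum_{b=0}^{a}(-1)^{a-b}\,(2b-1)!!\binom n{2b}\left[\binom{n-2b}{a-b}-\binom{n-2b}{a-b-1}\right],$$
with $(-1)!!=1$, and put $\phi_a:=0$ for $a<0$. For $a\geq 0$ this is a polynomial of degree $2a$. The first three are
$$\phi_0=1,\qquad \phi_1=\binom{n-1}2,\qquad \phi_2=\frac{n(n-2)(n-3)(n-5)}8 .$$

**Theorem A.** *Put $\kappa:=3d+3-n$. If $\kappa\ge-1$ and $n\ge18\kappa+95$, then*
$$\dim\widetilde H_d(M_n;\mathbb F_3)=\phi_\kappa(n)+\phi_{\kappa+1}(n),$$
*and $\widetilde H_d(M_n;\mathbb Z)$ is an elementary abelian 3-group of rank*
$$\sum_{i\ge0}(-1)^i\big(\phi_{\kappa-3i}(n)+\phi_{\kappa+1-3i}(n)\big).$$

Equivalently, the theorem covers all degrees from $\nu_n:=\lceil (n-4)/3\rceil$ up to $(19n-149)/54$.

**Corollary B.** *For $n\ge113$, the bottom nonvanishing group $\widetilde H_{\nu_n}(M_n;\mathbb Z)$ is elementary abelian of rank*
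$$\begin{cases}1&\text{if } n\equiv1\pmod 3,\\[2pt] \binom{n-1}2+1&\text{if } n\equiv0\pmod 3,\\[2pt] \binom{n-1}2+\frac{n(n-2)(n-3)(n-5)}8&\text{if } n\equiv2\pmod 3.\end{cases}$$

**Remark 1.1.** The best earlier results known to us are the following.

- Bouc [Bou] obtained the first line of Corollary B, for $n\ge7$.
- Shareshian and Wachs [SW] proved that the bottom group is a nontrivial elementary 3-group for $n\ge15$. They bounded its rank in the other two congruence classes but did not determine it.
- Jonsson [Jon] proved that $\widetilde H_d(M_n;\mathbb Z)$ is a 3-group for $\nu_n\le d\le(2n-9)/5$. For fixed $\kappa$, he bounded the mod 3 Betti number by a polynomial of degree $3\kappa+3$.

Theorem A shows that this Betti number is eventually equal to a polynomial, of degree $2\kappa+2$, and identifies it. Our range is narrower than Jonsson's, and we do not claim that it is optimal. For instance, the formula gives $56$ at $n=12$, which agrees with the computer calculation $\widetilde H_3(M_{12};\mathbb Z)\cong(\mathbb Z/3)^{56}$ recorded in [Wac].

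### 1.2 Stable ranges

Adding an isolated vertex leads to no useful stability, since adding two is null-homotopic. We instead add three vertices at a time and multiply by a class in $H_1(K(3))$. Stabilization by a class of positive degree also underlies the secondary stability of Miller and Wilson [MW].

**Theorem C.** *Let $\kappa\ge-1$, and write $\kappa=3\ell-e$ with $e\in\{0,1,2\}$. For $R=\mathbb Z$ or $\mathbb F_3$, the groups*
$$H_{\ell+r}(K(3r+e);R),\qquad r\ge0,$$
*twisted by the sign of $S_r$, form an FI-module with*

- *generation degree $\le6\kappa+14$,*
- *stable degree $\le3\kappa+7$,*
- *local degree $\le6\kappa+30$.*

The method is that of Bahran [Bah], which builds on Church–Miller–Nagpal–Reinhold [CMNR] and Gan–Li [GL]. A bound on FI-hyperhomology bounds the local degree, and the local degree controls where polynomial behavior begins. It therefore suffices to compute the homology for $n\gg0$, with no control on how large $n$ must be.

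### 1.3 The symmetric group action

In Section 3.2 we define a complex $T^a(n)$ of $\Bbbk S_n$-modules, concentrated in degrees $0,\dots,a$. Let $\mathbf V_a(n)$ be its homology in the top degree $a$, and put $\mathbf V_{-1}(n):=0$.

**Theorem D.** *Fix $\kappa\ge-1$. For all sufficiently large $n$ with $3j-n=\kappa$, there is an exact sequence of $\Bbbk S_n$-modules*
$$0\to\mathbf V_{\kappa+1}(n)\to H_j(K(n);\Bbbk)\otimes\mathrm{sgn}\to\mathbf V_\kappa(n)\to0 .$$
*For fixed $a$ and large $n$ we have $\dim\mathbf V_a(n)=\phi_a(n)$.*

The proof has three ingredients.

- In characteristic 3, the sign representation is resolved by two-row Specht modules. Such resolutions are known, see for example [Ker]. We need one that is compatible with adding edges.
- Koszul complexes turn this resolution into a model for $K(n)$. They are versions of the Littlewood complexes of [SSW].
- We discard most of the model by testing it against the homology of a large symmetric subgroup. Testing by coinvariants goes back to [CEF], and the homology of symmetric groups with coefficients in tensor space is studied in [CHN].

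## 2 FI-modules

In this section we prove Theorem C.

### 2.1 Preliminaries

We use generation degree, stable degree and local degree in the sense of [CMNR, Bah]. For an FI-module $N$, let $\deg N$ be the largest size of a set on which $N$ is nonzero.

The **FI-hyperhomology** of a complex $C$ of FI-modules is computed by the Koszul complex
$$\mathcal K(C)(S)=\operatorname{Tot}\bigoplus_{A\subseteq S}C(S\setminus A)\otimes\det(\mathbb Z^A)[\,|A|\,];$$
see [CE, CMNR]. Let $\mathbf t_\ell(C)$ be the largest $|S|$ with $H_\ell(\mathcal K(C)(S))\ne0$. For a single module $N$ we write $t_\ell(N)$. Then $t_0(N)$ is the generation degree, and $t_\ell(N)\le\deg N+\ell$.

**Theorem 2.1** ([Bah, §§2.4, 3.3]). *Let $C$ be a complex of FI-modules in non-negative degrees. Suppose $\mathbf t_\ell(C)\le\theta$ and $\mathbf t_{\ell+1}(C)\le\theta'$, where $1\le\theta\le\theta'$. Then $H_\ell(C)$ has generation degree $\le2\theta$, stable degree $\le\theta$ and local degree $\le2\theta'-2$.*

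*If $C$ is defined over a field and has finite-dimensional values, then $\dim H_\ell(C)_r$ agrees with a polynomial of degree $\le\theta$ for all $r\ge2\theta'-1$.*

By truncation, this also applies to a complex whose homology vanishes in negative degrees. We use three known facts about matching complexes.

**Theorem 2.2.**

1. *([BLVZ, Bou]) The homology of $K(n)$ vanishes in weights $<-1$.*
2. *([Bou]) $H_2(K(7))\cong\mathbb Z/3$.*
3. *([SW]) $H_5(K(15))$ is annihilated by $3$.*

### 2.2 Multiplication by triples

Write $x_p$ for the empty matching on a single point $p$, and $e_{pq}$ for an edge. Thus $de_{pq}=x_px_q$. The complex $K(2)$ is acyclic. The complex $K(3)$ is quasi-isomorphic to its group of 1-cycles, which has the $\mathbb Z$-basis
$$\gamma:=e_{13}x_2-e_{23}x_1,\qquad \delta:=2e_{13}x_2-e_{12}x_3-e_{23}x_1 .$$
Both cycles have weight $0$. The transposition $(12)$ negates $\gamma$, and the reduction of $\delta$ modulo 3 is $S_3$-invariant. A power such as $\delta^5$ means a product of copies on disjoint triples.

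**Lemma 2.3.** *In $H_5(K(15))$ we have $\delta^5=0$ and $3\gamma^5=0$.*

*Proof.* The second claim follows from Theorem 2.2(3).

For the first, put $z:=\delta^2$ and consider $xz\in H_2(K(7))\cong\mathbb Z/3$. The group $S_7$ acts on $\mathbb Z/3$ by a character. A transposition inside one triple fixes $xz$. The permutation exchanging the two triples negates it, because $\delta$ has odd degree. A character that is trivial on a transposition is trivial, so $xz=0$.

Take a new triple $\{1,2,3\}$, and choose chains $w_1,w_2$ with $dw_i=x_iz$. Then
$$d(e_{13}w_2-e_{23}w_1)=x_3(x_1w_2-x_2w_1)-\gamma z,$$
and $c:=x_1w_2-x_2w_1$ is a cycle. Hence $\gamma z=x_3c$ in homology. Multiplying by another copy of $z$ gives $\gamma z^2=\pm(x_3z)c=0$. Since $\delta$ is an integral combination of $S_3$-translates of $\gamma$, we obtain $\delta z^2=0$. ∎

The next lemma filters by the edges leaving a fixed set, as in the exact sequences of [Bou, SW, Jon].

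**Lemma 2.4.** *Let $\Omega_1,\dots,\Omega_s$ be disjoint three-element subsets of $\Omega$. Let $Q$ be the quotient of $K(\Omega)$ spanned by the matchings that have an edge leaving each $\Omega_i$. Then the homology of $Q$ lies in weights $\ge s/3-1$.*

*Proof.* We use induction on $s$. The case $s=0$ is Theorem 2.2(1).

Filter $Q$ by the number of edges leaving $\Omega_1$. The associated graded complex is a sum over the possible nonempty sets $E$ of such edges. The summand for $E$ is
$$K(\Omega_1\setminus\textstyle\bigcup E)\otimes Q_E\,[\,|E|\,].$$
Here $Q_E$ is the analogous quotient for the set $\Omega\setminus(\Omega_1\cup\bigcup E)$ and those $\Omega_i$, $i>1$, that $E$ does not meet. There are at least $s-1-|E|$ of these. Each edge of $E$ contributes weight $1$.

- If $|E|=1$, the first factor is acyclic.
- If $|E|=2$, the homology has weight at least $2-1+\big(\frac{s-3}3-1\big)=\frac s3-1$.
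- If $|E|=3$, it has weight at least $3+\big(\frac{s-4}3-1\big)>\frac s3-1$. ∎

### 2.3 Proof of Theorem C

Fix a set $U$ of size $e\in\{0,1,2\}$. For a finite set $S$ put
$$X_\ell(S):=K_{\ell+|S|}\big(U\sqcup(S\times\{1,2,3\})\big)\otimes\det(\mathbb Z^S).$$
Its elements have weight $3\ell-e$.

For an inclusion $S\subseteq S\sqcup\{s_1,\dots,s_k\}$, send $z\otimes o$ to
$$z\,\gamma_{s_1}\cdots\gamma_{s_k}\otimes(o\wedge s_1\wedge\dots\wedge s_k),$$
where $\gamma_s$ is the copy of $\gamma$ on the triple $\{s\}\times\{1,2,3\}$. The $\gamma_s$ anticommute, so this does not depend on the order of the $s_i$. It makes $X$ a complex of FI-modules. By Theorem 2.2(1), its homology vanishes in negative degrees.

**Proposition 2.5.** *For $\ell\ge0$ and $\kappa=3\ell-e$, we have $\mathbf t_\ell(X)\le3\kappa+7$.*

*Proof.* Let $Y:=\mathcal K(X)$. Multiplication by $\delta$ on new triples, with the same sign convention, commutes with multiplication by $\gamma$. It therefore makes $Y$ a complex of FI-modules. We must show that $\deg H_\ell(Y)\le3\kappa+7$.

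The complex $\mathcal K(Y)(S)$ is the total complex of a cube. In the direction $s\in S$, the cube multiplies by the two cycles $\gamma_s$ and $\delta_s$. Their span is quasi-isomorphic to the complex $K$ on the triple indexed by $s$. So the cube is quasi-isomorphic, term by term, to the cube of intersections of the subcomplexes
$$\{\text{matchings with no edge leaving the triple indexed by } s\}.$$
Consequently $\mathcal K(Y)(S)$ is quasi-isomorphic to the quotient in Lemma 2.4, with degrees lowered by $|S|$. That lemma gives
$$\mathbf t_\ell(Y)\le3\kappa+3$$
whenever the hyperhomology in degree $\ell$ is nonzero.

We now use induction on $\ell$. The hyperhomology spectral sequence bounds $t_0(H_\ell Y)$ by the maximum of $\mathbf t_\ell(Y)$ and the numbers $t_p(H_{\ell+1-p}Y)$ with $p\ge2$. By induction, the latter are at most
$$3\big(\kappa-3(p-1)\big)+7+p\le3\kappa .$$
So $H_\ell Y$ is generated in degrees $\le3\kappa+3$.

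By Lemma 2.3, multiplication by $\delta^5$ is null-homotopic on $Y$. Thus an injection that adds five points induces zero on $H_\ell Y$. It follows that $\deg H_\ell Y\le3\kappa+7$. ∎

*Proof of **Theorem C**.* By the universal coefficient theorem, Proposition 2.5 also holds for $X\otimes\mathbb F_3$. Apply Theorem 2.1 with $\theta=3\kappa+7$ and $\theta'=3\kappa+16$. ∎

**Corollary 2.6.** *Fix $\kappa\ge-1$, and let $3j-n=\kappa$ with $n\ge18\kappa+95$. Then $H_j(K(n))$ is annihilated by $3$. Throughout this range, $\dim H_j(K(n);\mathbb F_3)$ is given by a single polynomial in $n$ of degree $\le3\kappa+7$.*

*Proof.* Writing $n=3r+e$, we have $r\ge6\kappa+31=2\theta'-1$. So Theorem 2.1 gives the polynomial.

The generation degree is at most $6\kappa+14\le r-5$. Hence every integral class is a sum of multiples of copies of $\gamma^5$, and is annihilated by $3$ by Lemma 2.3. ∎

## 3 Representations of symmetric groups

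In this section we build a model for $K(n)$ and estimate the homology of its pieces. All modules are over $\Bbbk$.

### 3.1 Small modules

We write $D^\lambda$ for the simple head of the Specht module $S^\lambda$, where $\lambda$ is 3-regular [Jam1]. Call a $\Bbbk S_n$-module **$u$-small** if each of its composition factors has a nonzero vector fixed by $S_{n-u}$. This property passes to subquotients and extensions, and persists when $u$ increases.

**Lemma 3.1.**

1. *If $\lambda_1\ge n-c$, then $D^\lambda$ is $2c$-small.*
2. *Let $C$ be a bounded complex of finite-dimensional $\Bbbk S_n$-modules. If its lowest nonzero homology lies in degree $J$ and is $u$-small, then $H_J(S_{n-u};C)\ne0$.*

*Proof.* (1) A polytabloid generates $S^\lambda$, so it has nonzero image in $D^\lambda$. It is fixed by the permutations of the entries in columns of length one. There are $\lambda_1-\lambda_2\ge n-2c$ such entries.

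(2) The group in question is $H_J(C)_{S_{n-u}}$. A simple quotient of $H_J(C)$ has nonzero $S_{n-u}$-invariants. Simple modules are self-dual, so it also has nonzero coinvariants. ∎

**Proposition 3.2.** *For each $\kappa$ there is a $u$ such that $H_j(K(n);\Bbbk)\otimes\mathrm{sgn}$ is $u$-small for all large $n$ with $3j-n=\kappa$.*

*Proof.* We may assume $\kappa\ge-1$. Call the module $H$, and put $c:=3\kappa+8$. By Corollary 2.6, $\dim H\le n^c$ for large $n$.

James [Jam2, Theorem 5] proved that, for fixed $c$ and large $n$, every simple module of dimension $\le n^c$ is $D^\lambda$ or $D^\lambda\otimes\mathrm{sgn}$ with $\lambda_1\ge n-c$. By Lemma 3.1(1), it suffices to exclude the second possibility.

Write $n=3r+e$, and let $\tau_s$ be the transposition $(12)$ in the $s$-th triple. The $\tau_s$ generate an elementary abelian 2-group, which acts semisimply. Recall that $\tau_s$ negates $\gamma_s$. By the generation bound in Theorem C, the twisted module $H$ is therefore spanned by vectors fixed by all but at most $6\kappa+14$ of the $\tau_s$. So every character of this 2-group occurring in $H$ is nontrivial on at most $6\kappa+14$ generators.

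On the other hand, Lemma 3.1(1) shows that $D^\lambda\otimes\mathrm{sgn}$ has a nonzero vector negated by at least $r-2c$ generators. For large $r$, it cannot be a composition factor of $H$. ∎

### 3.2 A model for the matching complex

Let $G:=\mathrm{SL}_2$ over $\Bbbk$, with natural module $W=\langle v_+,v_-\rangle$. We write $L(m)$, $\Delta(m)$, $\nabla(m)=\operatorname{Sym}^mW$ and $T(m)$ for the simple, Weyl, induced and indecomposable tilting modules of highest weight $m$. The superscript $(1)$ denotes Frobenius twist, and $G_1$ is the Frobenius kernel. Our reference is [Jan, Part II]. Eigenvalues of the torus will be called $G$-weights.

**Koszul complexes.** An **$\omega$-module** is a functor $N$ on finite sets and bijections, together with natural commuting maps
$$\omega_{pq}=-\omega_{qp}\colon N(\Omega)\to N(\Omega\sqcup\{p,q\}).$$
Its Koszul complex $\mathbf K(N)(\Omega)$ is spanned in degree $b$ by the expressions
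$$\epsilon_{p_1q_1}\cdots\epsilon_{p_bq_b}\otimes z .$$
Here the pairs $\{p_i,q_i\}$ form a matching, and $z$ lies in the value of $N$ on the unmatched points. The symbols $\epsilon_{pq}=-\epsilon_{qp}$ anticommute, and $d\epsilon_{pq}=\omega_{pq}$. The functor $\mathbf K$ is exact.

We use three examples.

- Let $\Lambda(\Omega):=\det(\Bbbk^\Omega)$, with $\omega_{pq}$ acting as multiplication by $p\wedge q$. Then $\mathbf K(\Lambda)(n)\cong K(n)\otimes\Bbbk\otimes\mathrm{sgn}$.
- Let $P(\Omega):=W^{\otimes\Omega}$, with $\omega_{pq}$ inserting the invariant tensor $v_+\otimes v_--v_-\otimes v_+$ in positions $p,q$.
- Let $P_m:=\operatorname{Hom}_G(\Delta(m),P)$.

For $0\le2a\le n$ define
$$T^a(n):=\mathbf K(P_{n-2a})(n).$$

The module $W^{\otimes N}$ is tilting. Hence $P_{N-2c}(N)$ has dimension $\binom Nc-\binom N{c-1}$ when $0\le 2c\le N$, and it vanishes when $c<0$. It is a submodule of the permutation module on $c$-subsets. Two consequences follow.

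First, $T^a(n)$ lies in degrees $0,\dots,a$, and
$$\sum_b(-1)^{a-b}\dim T^a_b(n)=\phi_a(n).\tag{1}$$

Second, every term of $T^a(n)$ is a subquotient of the permutation module on ordered $2a$-tuples of distinct points. Its composition factors $D^\lambda$ therefore have $\lambda_1\ge n-2a$. By Lemma 3.1,
$$\text{every term of }T^a(n)\text{ is }4a\text{-small}.\tag{2}$$

**The resolution.** Fix the parity of $n$. For each $i\ge0$, choose $c_i\in\{0,1\}$ so that $m_i:=3i+c_i$ has that parity. The sequence $(m_i)$ is $0,4,6,10,\dots$ or $1,3,7,9,\dots$.

**Proposition 3.3.** *On sets of the given parity, there is an exact sequence of $\omega$-modules*
$$\cdots\to P_{m_2}\to P_{m_1}\to P_{m_0}\to\Lambda\to0 .$$

*Proof.* Put $N_i:=\Delta(i)^{(1)}\otimes L(c_i)$ and $N_{-1}:=0$. There are exact sequences of $G$-modules
$$0\to N_{i-1}\to\Delta(m_i)\to N_i\to0 .$$
They are dual to the standard sequences that begin with the multiplication map $\nabla(i)^{(1)}\otimes\nabla(c_i)\hookrightarrow\nabla(m_i)$; see [Par]. Splicing them gives a complex $\Delta(m_0)\to\Delta(m_1)\to\cdots$. We apply $\operatorname{Hom}_G(-,T(\lambda))$ to it.

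Suppose $\lambda\ge2$, and write $\lambda=\lambda_0+3\lambda_1$ with $2\le\lambda_0\le4$. Donkin's formula [Jan, II.E.9] gives
$$T(\lambda)=T(\lambda_0)\otimes T(\lambda_1)^{(1)},$$
where $T(\lambda_0)$ is an indecomposable injective $G_1$-module. The Lyndon–Hochschild–Serre spectral sequence then identifies $\operatorname{Ext}^*_G(N_i,T(\lambda))$ with either zero or $\operatorname{Ext}^*_G(\Delta(i),T(\lambda_1))$. Both vanish in positive degrees. So the complex $\operatorname{Hom}_G(\Delta(m_\bullet),T(\lambda))$ is exact.

If $\lambda=m_0$, the complex is $\Bbbk$ in degree zero.

Next, $W^{\otimes N}$ has exactly one summand $T(0)$ or $T(1)$. This follows by induction from $W\otimes W=T(0)\oplus T(2)$, because tensoring with $W$ preserves $G_1$-injectivity. Thus the complex $P_{m_\bullet}$ has homology only in degree zero. That homology is an $\omega$-module $\Lambda'$ with one-dimensional values.

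Contracting the invariant tensor with the symplectic form gives $\pm2\ne0$. So each $\omega_{pq}$ on $P$ is a split injection of $G$-modules, and it induces an isomorphism on $\Lambda'$. Since $\omega_{pq}=-\omega_{qp}$, transpositions act on $\Lambda'$ by $-1$. Choose a generator of $\Lambda'$ on a set of size $0$ or $1$. Multiplying it by the $\omega_{pq}$ identifies $\Lambda'$ with $\Lambda$. ∎

Applying $\mathbf K$ and totalizing gives our model.

**Corollary 3.4.** *The complex $K(n)\otimes\Bbbk\otimes\mathrm{sgn}$ is quasi-isomorphic to a complex $\mathcal T(n)$ with a finite increasing filtration. The $i$-th quotient of this filtration is $T^{a_i}(n)[i]$, where*
$$n=3i+c_i+2a_i .$$
*A class of degree $J$ in $T^{a_i}(n)$ has weight $3J-2a_i-c_i$ in $\mathcal T(n)$.*

### 3.3 A vanishing theorem

**Theorem 3.5.** *If $n\ge12u$, then $H_J(S_{n-u};T^a(n))=0$ for all $J<a$.*

The bound on $n$ does not depend on $a$. This is what lets us discard all pieces with large $a$ at once. We begin with two lemmas.

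**Lemma 3.6.** *If all $G$-weights of a finite-dimensional module $N$ are at most $\mu$, then $\operatorname{Ext}_G^i(\Delta(m),N)=0$ for $i>\mu/3$.*

*Proof.* It suffices to treat simple modules $L(\mu)$. The module $\nabla(\mu)$ has no higher $\operatorname{Ext}$ groups from $\Delta(m)$. By linkage, each composition factor $L(\mu')$ of $\nabla(\mu)/L(\mu)$ has $\lfloor\mu'/3\rfloor<\lfloor\mu/3\rfloor$. Now use induction on $\lfloor\mu/3\rfloor$. ∎

Put $A_j:=\bigoplus_NH_j(S_N;W^{\otimes N})$. This is a $G$-equivariant graded module over $A_0=\operatorname{Sym}W$.

**Lemma 3.7.** *The module $A_j$ has a finite $G$-equivariant filtration with quotients $B_s\otimes\operatorname{Sym}W$, where $s\le j$. The space $B_s$ lies in degree $N=s$, and its $G$-weights lie in $[-s,s]$.*

*Proof.* The algebra $\bigoplus_{N,j}H_j(S_N;\Bbbk)$ is free graded-commutative on a class with $(N,j)=(1,0)$ and on iterated Dyer–Lashof operations applied to that class [Nak, CLM]. In characteristic 3, all the latter generators have $j\ge N$. Indeed, the first has $(N,j)=(3,3)$, and each further operation triples $N$ and at least triples $j$.

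By Shapiro's lemma and the Künneth formula, $\bigoplus_jA_j$ is the tensor square of this algebra as a module over $\Bbbk[v_+]\otimes\Bbbk[v_-]$. Hence $A_j$ is free over $\operatorname{Sym}W$, with generators in degrees $N\le j$. Filter it by the submodules generated in degrees $\le s$. ∎

*Proof of Theorem 3.5.* Put $m:=n-2a$. Split the $n$ points into a set $U$ of size $u$ and a set $\Omega$ of size $N=n-u$, and let $S_N$ permute $\Omega$. Using the bar resolution, form
$$C:=\mathbf K(P)(U\sqcup\Omega)\otimes^{\mathbb L}_{S_N}\Bbbk .$$
Its terms are tilting $G$-modules whose $G$-weights lie in $[-n,n]$. By Lemma 3.6, $\operatorname{Hom}_G(\Delta(m),-)$ has finite cohomological dimension on modules with such $G$-weights. Therefore
$$H_*(S_N;T^a(n))=H_*\big(\operatorname{RHom}_G(\Delta(m),C)\big).$$
We filter $C$ and show that each piece contributes only in degrees $\ge a$.

*Step 1: the pieces.* Suppose a matching has an edge inside $\Omega$. The transpositions of such edges generate a normal 2-subgroup of the stabilizer of the matching. This subgroup acts on the corresponding summand by a nontrivial character, so the summand has no group homology. We may therefore keep only the matchings with no edge inside $\Omega$.

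Filter by the number $b$ of edges inside $U$. Fix such a set of edges, and let $u':=u-2b$ be the number of remaining points of $U$. Each of these points either carries a tensor factor $W$ or is matched with a point of $\Omega$. By Shapiro's lemma, group homology in degree $j$ gives the degree $N$ part of the complex
$$A_j\otimes_{\operatorname{Sym}W}\big[\operatorname{Sym}W(-1)\xrightarrow{\ \omega\ }W\otimes\operatorname{Sym}W\big]^{\otimes u'} .$$
The tensor power is taken over $\operatorname{Sym}W$, and the two-term complex lies in homological degrees $1$ and $0$.

Let $E(u',r)$ denote the degree $r$ part of this tensor power. Its term in homological degree $i$ is a sum of copies of $W^{\otimes(u'-i)}\otimes\operatorname{Sym}^{r-i}W$. By Lemma 3.7, $C$ is built from the pieces
$$B_s\otimes E(u',r)\,[\,b+j\,],\qquad s\le j,\quad r\ge0,\quad n=2b+u'+r+s .$$

*Step 2: the case $r\le u'-2$.* Here $s=n-u-r\ge n-2u$. By Lemma 3.6, the piece contributes in degrees at least
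$$j-\frac n3\ \ge\ \frac{2n}3-2u\ \ge\ \frac n2\ \ge\ a .$$

*Step 3: the case $r\ge u'-1$.* On $\mathbb P^1$, the complex $\mathcal O(-1)\to W\otimes\mathcal O$ resolves $\mathcal O(1)$. So its $u'$-th tensor power, twisted by $\mathcal O(r)$, resolves $\mathcal O(\rho)$, where $\rho:=r+u'$. None of its terms has a nonzero $H^1$. Hence $E(u',r)$ is quasi-isomorphic to $\nabla(\rho)$, and $n=2b+\rho+s$.

By the tensor identity, $B_s\otimes\nabla(\rho)$ is built in the derived category from the objects $R\Gamma(\mathbb P^1,\mathcal O(\rho+\mu))$, where $\mu\ge-s$ runs over the $G$-weights of $B_s$. There are two possibilities.

- If $\rho+\mu\ge-1$, the object is $\nabla(\rho+\mu)$ or zero. It contributes only in degree $b+j$, and only when $m=\rho+\mu$. In that case
$$a=\frac{n-m}2=b+\frac{s-\mu}2\le b+j .$$

- If $\rho+\mu\le-2$, then $s\ge\rho+2$. The object is $\Delta(m')$ in homological degree $-1$, with $m'\le s-\rho-2$. By Lemma 3.6, it contributes in degrees at least
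$$b+s-1-\frac{s-\rho-2}3\ =\ \frac n2+\frac{s-\rho-2}6\ \ge\ a .$$

This accounts for all the pieces. ∎

**Corollary 3.8.** *If $n\ge48a$, the homology of $T^a(n)$ is concentrated in degree $a$, and $\dim\mathbf V_a(n)=\phi_a(n)$.*

*Proof.* By (2), the homology is $4a$-small. If the lowest nonzero homology lay in a degree $J<a$, then Lemma 3.1(2) would contradict Theorem 3.5 with $u=4a$. The dimension now follows from (1). ∎

## 4 The stable homology

In this section we prove Theorem D, and deduce Theorem A and Corollary B.

*Proof of **Theorem D**.* Fix $\kappa\ge-1$, and let $n\equiv-\kappa\pmod3$ be large. The numbers $a_i$ in Corollary 3.4 decrease with $i$. So the pieces with $a_i\ge\kappa+2$ form a subcomplex $Z\subseteq\mathcal T(n)$. Put $\mathcal Q:=\mathcal T(n)/Z$.

*The homology of $\mathcal Q$.* Every piece of $\mathcal Q$ has $a_i\le\kappa+1$. By Corollary 3.8, its only homology is $\mathbf V_{a_i}(n)$, in weight $a_i-c_i$.

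A differential in the spectral sequence of the filtration lowers the weight by $3$ and increases $a_i$. But $a_{i'}>a_i$ implies $a_{i'}-c_{i'}\ge a_i-c_i$. So all differentials vanish.

The pieces of weight $\kappa$ are those with $(a_i,c_i)=(\kappa,0)$ or $(\kappa+1,1)$. Since $n\equiv-\kappa\pmod3$, both occur, except that the first is absent when $\kappa=-1$. The second comes earlier in the filtration. Thus the homology of $\mathcal Q$ in weight $\kappa$ is an extension with submodule $\mathbf V_{\kappa+1}(n)$ and quotient $\mathbf V_\kappa(n)$.

*The homology of $Z$.* We claim that it vanishes in weights $\le\kappa$.

By Theorem 2.2(1) and Proposition 3.2, there is a $u$, independent of $n$, such that the homology of $\mathcal T(n)$ in weights $\le\kappa$ is $u$-small. By (2), we may enlarge $u$ so that all the homology of $\mathcal Q$ is $u$-small. The long exact sequence then shows that the homology of $Z$ in weights $\le\kappa$ is $u$-small.

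Take $n\ge12u$. By Theorem 3.5, the $S_{n-u}$-hyperhomology of each piece of $Z$ lies in weights at least
$$3a_i-2a_i-c_i\ \ge\ \kappa+1 .$$
The same therefore holds for $Z$. If $Z$ had nonzero homology in some weight $\le\kappa$, its lowest nonzero homology would contradict Lemma 3.1(2). This proves the claim.

In particular, $Z$ has no homology in weights $\kappa$ and $\kappa-3$. So $\mathcal T(n)\to\mathcal Q$ is an isomorphism on homology in weight $\kappa$. Corollaries 3.4 and 3.8 complete the proof. ∎

*Proof of **Theorem A**.* Put $j:=d+1$, so that $\kappa=3j-n$. By Corollary 2.6, $\dim H_j(K(n);\mathbb F_3)$ agrees with one polynomial on the whole range $n\ge18\kappa+95$. By Theorem D, it equals $\phi_\kappa(n)+\phi_{\kappa+1}(n)$ for all large $n\equiv-\kappa\pmod3$. The two polynomials agree at infinitely many points, so they are equal.

Corollary 2.6 also shows that $H_j(K(n))$ is an elementary abelian 3-group. Write $\rho_\kappa(n)$ for its rank. If $n$ is in the range for $\kappa$, it is also in the range for all smaller weights. The universal coefficient theorem therefore gives
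$$\rho_\kappa(n)+\rho_{\kappa-3}(n)=\phi_\kappa(n)+\phi_{\kappa+1}(n).$$
Since $\rho_\kappa(n)=0$ for $\kappa<-1$, solving this recursion gives the stated rank. ∎

*Proof of **Corollary B**.* The degree $\nu_n$ has weight $-1$, $0$ or $1$ according as $n\equiv1$, $0$ or $2\pmod3$. Apply Theorem A, noting that $18\kappa+95\le113$ for these weights. ∎

## References

[Bah] C. Bahran, *Regularity and stable ranges of FI-modules*, arXiv:2203.06698.

[BLVZ] A. Björner, L. Lovász, S. Vrećica, R. Živaljević, *Chessboard complexes and matching complexes*, J. London Math. Soc. 49 (1994).

[Bou] S. Bouc, *Homologie de certains ensembles de 2-sous-groupes des groupes symétriques*, J. Algebra 150 (1992).

[CE] T. Church, J. Ellenberg, *Homology of FI-modules*, Geom. Topol. 21 (2017).

[CEF] T. Church, J. Ellenberg, B. Farb, *FI-modules and stability for representations of symmetric groups*, Duke Math. J. 164 (2015).

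[CHN] F. Cohen, D. Hemmer, D. Nakano, *On the cohomology of Young modules for the symmetric group*, Adv. Math. 224 (2010).

[CLM] F. Cohen, T. Lada, J. P. May, *The homology of iterated loop spaces*, Lecture Notes in Math. 533, Springer, 1976.

[CMNR] T. Church, J. Miller, R. Nagpal, J. Reinhold, *Linear and quadratic ranges in representation stability*, Adv. Math. 333 (2018).

[GL] W. L. Gan, L. Li, *Linear stable range for homology of congruence subgroups via FI-modules*, Selecta Math. 25 (2019).

[Jam1] G. James, *The representation theory of the symmetric groups*, Lecture Notes in Math. 682, Springer, 1978.

[Jam2] G. James, *On the minimal dimensions of irreducible representations of symmetric groups*, Math. Proc. Cambridge Philos. Soc. 94 (1983).

[Jan] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[Jon] J. Jonsson, *Exact sequences for the homology of the matching complex*, J. Combin. Theory Ser. A 115 (2008).

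[Ker] T. Kerler, *Resolutions of p-modular TQFT's and representations of symmetric groups*, preprint, 2001.

[MW] J. Miller, J. Wilson, *Higher-order representation stability and ordered configuration spaces of manifolds*, Geom. Topol. 23 (2019).

[Nak] M. Nakaoka, *Homology of the infinite symmetric group*, Ann. of Math. 73 (1961).

[Par] A. Parker, *The global dimension of Schur algebras for GL₂ and GL₃*, J. Algebra 241 (2001).

[RR] V. Reiner, J. Roberts, *Minimal resolutions and the homology of matching and chessboard complexes*, J. Algebraic Combin. 11 (2000).

[SSW] S. Sam, A. Snowden, J. Weyman, *Homology of Littlewood complexes*, Selecta Math. 19 (2013).

[SW] J. Shareshian, M. Wachs, *Torsion in the matching complex and chessboard complex*, Adv. Math. 212 (2007).

[Wac] M. Wachs, *Topology of matching, chessboard, and general bounded degree graph complexes*, Algebra Universalis 49 (2003).
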